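\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Ot}{\widetilde{\rm O}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Moduli of 2-elementary $K3$ surfaces over $\Q$]{Rationality over $\Q$ of the moduli spaces of 2-elementary $K3$ surfaces and of their covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
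\maketitle

\begin{abstract}
We prove that all seventy-five moduli spaces of $K3$ surfaces with non-symplectic involution are rational over $\Q$, except possibly that of double planes. Of the seventy-four corresponding moduli spaces of lattice-polarized $K3$ surfaces, sixty-nine are rational over $\Q$ and the other five are not unirational.
\end{abstract}

\section{Introduction}

A \emph{2-elementary $K3$ surface} is a $K3$ surface $X$ with an involution $\iota$ acting by $-1$ on $H^0(K_X)$. Nikulin \cite{Ni} showed that such pairs form seventy-five families, indexed by the rank $r$, the length $a$ and the parity $\delta$ of the invariant lattice $L_+$. The moduli space $\M_{r,a,\delta}$ of each family is an open set of $\Or(L_-)\backslash\Omega_{L_-}$, where $L_-$ is the anti-invariant lattice and $\Omega_{L_-}$ its period domain. It has dimension $20-r$ and a natural model over $\Q$.

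Ma \cite{Ma2} proved that $\M_{r,a,\delta}$ is rational over $\C$ unless $(r,a,\delta)$ is $(1,1,1)$ or $(2,2,0)$. His theorem incorporates the cases of Enriques surfaces and Coble surfaces, due to Kond\=o \cite{Ko} and Dolgachev--Kond\=o \cite{DK}. We strengthen it as follows.

\begin{theorem}\label{main}
For every $(r,a,\delta)\ne(1,1,1)$ the space $\M_{r,a,\delta}$ is rational over $\Q$. The product $\M_{1,1,1}\times\PP^6$ is rational over $\Q$.
\end{theorem}

The space $\M_{1,1,1}$ is birational to the moduli space of plane sextics. We have not been able to decide whether it is rational, even over $\C$.

Our second result concerns the Galois covers
\[
\Mt_{r,a,\delta}=\Ot(L_-)\backslash\Omega_{L_-},
\]
where $\Ot(L_-)$ is the group of isometries acting trivially on the discriminant group. These are the moduli spaces of $L_+$-polarized $K3$ surfaces. They are the main tool in Ma's proof of the unirationality of $\M_{r,a,\delta}$ \cite{Ma1}. We determine exactly when rationality passes to them. Note that $\Mt_{1,1,1}\sim\M_{1,1,1}$.

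\begin{theorem}\label{covers}
Let $(r,a,\delta)\ne(1,1,1)$. Then $\Mt_{r,a,\delta}$ is rational over $\Q$, with the following five exceptions, none of which is unirational over $\C$.
\begin{enumerate}
\item $\Mt_{10,10,0}$, $\Mt_{11,11,1}$ and $\Mt_{12,10,1}$ are of general type.
\item $\Mt_{13,9,1}$ has Kodaira dimension $0$.
\item $\Mt_{10,10,1}$ is uniruled, and dominates a ninefold with $p_g>0$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) rest on the reflective modular forms of Gritsenko \cite{Gr}. He used them to show that certain quotients of $\Mt_{11,11,1}$ and $\Mt_{13,9,1}$ are respectively of general type and of Kodaira dimension $0$, so the first of these cases is essentially his. According to \cite{GH}, he also outlined in a lecture a proof that $\Mt_{10,10,0}$ is of general type. We include proofs of all cases.

Let us explain the proof of Theorem \ref{main}. In most cases we start from the birational period map $U/G\dashrightarrow\M_{r,a,\delta}$ of \cite{Ma2}, which we quote. For thirty-five types, Ma's use of solvable groups carries over to $\Q$. In the other cases there are two obstacles. First, \cite{Ma2} appeals to theorems stated over $\C$, among them the rationality of the moduli spaces of curves of genus $3$ to $6$ and of unirational surfaces. We replace these by direct arguments. Second, some identifications are transcendental, and we descend them by complex multiplication. For the type $(2,2,0)$, left open in \cite{Ma2}, we use a quadratic covariant, following Shepherd-Barron's method of covariants \cite{SB}.

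Sections \ref{sec:quot} and \ref{sec:K3} are preliminary. Sections \ref{sec:220}--\ref{sec:finite} treat $1+35+16+6$ types of Theorem \ref{main}. Section \ref{sec:ratcov} treats the rational covers and six further types, and \S\ref{sec:lattice} the last ten types. The five exceptional covers are studied in \S\ref{sec:exc}.

\section{Rationality of quotient varieties}\label{sec:quot}

Let $K$ be a field of characteristic $0$ and $G$ a linear algebraic $K$-group. We write $Z/G$ for a $K$-variety with function field $K(Z)^G$, and $\sim$ for birational equivalence over $K$. An action is \emph{almost free} if the general stabilizer is trivial. We use the slice method freely: if $Z\dashrightarrow G/H$ is equivariant with fiber $Z'$ over the base point, then $Z/G\sim Z'/H$. The space of binary forms of degree $d$ is denoted by $V_d$.

We call $Z$ a \emph{$G$-tower over $Z_0$} if there is a chain $Z=Z_m\dashrightarrow\cdots\dashrightarrow Z_0$ in which each step is $G$-birational to the projectivization of a $G$-linearized vector bundle over an invariant open set. A linearized vector bundle is a tower. So is a family of linear systems cut out by equivariant linear conditions.

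\begin{lemma}\label{noname}
Let $Z$ be a $G$-tower of relative dimension $e$ over $Z_0$, and let $G$ act almost freely on $Z_0$.
\begin{enumerate}
\item We have $Z/G\sim Z_0/G\times\PP^e$.
\item Suppose that $Z_0$ is a tower over a point. Let $Z'$ be another almost free tower over a point, with $Z'/G$ rational and $\dim Z'\le e$. Then $Z/G$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the no-name lemma, that is, descent of vector bundles along the generic $G$-torsor. Applying it to both projections of $Z_0\times Z'$ gives $Z_0/G\times\PP^{\dim Z'}\sim Z'/G\times\PP^{\dim Z_0}$, whence (2).
\end{proof}

A $K$-group is \emph{trigonalizable} if it embeds over $K$ in a group of upper triangular matrices. The next lemma is a form of Miyata's theorem \cite{Mi}.

\begin{lemma}\label{miyata}
If $S$ is trigonalizable and $Z$ is an $S$-tower over a point, then $Z/S$ is rational over $K$. Hence, if $B\subset G$ is a trigonalizable subgroup and $Z$ is a $G$-tower over $G/B$, then $Z/G$ is rational over $K$.
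\end{lemma}

\begin{proof}
By induction each $Z_i$ may be taken quasi-projective with a linearized ample line bundle $A$. Let $E$ be a linearized bundle on an invariant open set. For large $n$ the sections of $E\otimes A^n$ form a nonzero rational $S$-module, which has an eigenvector. Thus $E$ generically has an invariant full flag. Consequently $K(Z)$ is built from $K$ by extensions $L\subset L(x)$ on which $S$ acts by $x\mapsto\alpha x+\beta$, with $\alpha,\beta$ in the smaller field.

Over $\overline K$, Miyata's lemma says that $L(x)^S$ is either $L^S$ or $L^S(p)$, where $p$ is an invariant polynomial of least positive degree. The invariant polynomials of degree at most $\deg p$ form a Galois-stable vector space of dimension $2$ over $L^S$. So $p$ can be chosen over $K$. The last assertion follows by the slice method.
\end{proof}

\begin{lemma}\label{forms}
Let $G\to\PGL_n$ be a surjection with trigonalizable kernel $S$. Let $Z$ be a $G$-tower over a variety $Z_0$ on which $G$ acts through an almost free action of $\PGL_n$. Put $e=\dim Z/G-\dim Z_0/\PGL_n$. Then $Z/G$ is rational over $K$ in each of the following cases.
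\begin{enumerate}
\item $Z_0=|\OO_{\PP^{n-1}}(d)|$ with $d$ prime to $n$, and $e\ge n(n-1)/2$.
\item $G=\PGL_2\times S$, $Z_0$ is a $\PGL_2$-tower over a point, and $e\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K'$ be the function field of $Z_0/\PGL_n$.

(1) The Severi--Brauer variety $(Z_0\times\PP^{n-1})/\PGL_n$ over $K'$ contains a divisor of degree $d$, so it is split. Hence $Z_0\dashrightarrow Z_0/\PGL_n$ has a rational section, and $Z/G$ is the quotient by $S$ of the fiber of $Z$ over that section. Lemma \ref{miyata} over $K'$ gives $Z/G\sim Z_0/\PGL_n\times\PP^e$. The splitting also gives
\[
Z_0/\PGL_n\times\PP^{n(n-1)/2}\sim(Z_0\times\GL_n/B)/\GL_n
\]
for a Borel subgroup $B$. This is rational by Lemma \ref{miyata}.

(2) By descent, $Z/\PGL_2$ is an $S$-tower over ${\rm Spec}\,K'$. So again $Z/G\sim Z_0/\PGL_2\times\PP^e$. Apply Lemma \ref{noname} with $Z'=V_2\times\PP V_2$. The group $\PGL_2=\SO(V_2)$ acts almost freely on $Z'$, and the invariant field is generated by $(v,v)$ and $(v,w)^2/(w,w)$.
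\end{proof}

\section{2-elementary $K3$ surfaces}\label{sec:K3}

\subsection{Models over $\Q$}
Write $D_L=L^\vee/L$. Root lattices are negative definite. The space $\Mt_{r,a,\delta}$ birationally parametrizes pairs $(X,\iota)$ with a marking of $D_{L_+}$, and its Galois group over $\M_{r,a,\delta}$ is $\Or(D_{L_+})$ \cite[\S4.3]{Ma2}. We give both spaces the $\Q$-structures coming from the moduli of lattice-polarized $K3$ surfaces (see \cite{Ac}). Thus $\sigma\in\Aut(\C)$ sends the point of $(X,\iota)$ to that of $(X^\sigma,\iota^\sigma)$.

A rational map between $\Q$-varieties that commutes with $\Aut(\C)$ is defined over $\Q$. In particular this holds for every period map given by an algebraic construction on a parameter space defined over $\Q$. From now on $\sim$ and ``rational'' refer to the field $\Q$.

\subsection{Period maps}
Put $g=11-(r+a)/2$ and $k=(r-a)/2$. Except for the types $(10,10,0)$ and $(10,8,0)$, the fixed locus of $\iota$ consists of a curve of genus $g$ and $k$ rational curves.

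On the Hirzebruch surface $\F_n$ with $n>0$, let $\Sigma$ be the negative section and $F$ a fiber. Let $L_{c,b}$ be the line bundle of degree $c$ on $F$ and degree $b$ on $\Sigma$. All line bundles are linearized for a cover of $\Aut(\F_n)$, in which the stabilizer of $F$ is trigonalizable \cite[\S3]{Ma2}.

Let $Y$ be $\PP^2$, $\PP^1\times\PP^1$ or $\F_n$ with $n\le4$. Let $B\in|{-2K_Y}|$ have only singularities of types $A_1$, $D_{2m}$, $E_7$, $E_8$. Successive blow-ups of singular points give the \emph{right resolution} $(Y',B')$, and the double cover of $Y'$ branched along $B'$ is a 2-elementary $K3$ surface. We recall the following from \cite[\S4.2]{Ma2}.
\begin{itemize}
\item The rank $r$ is $\rho(Y)$ plus the total Milnor number of $B$.
\item The genus $g$ is the largest geometric genus of a component of $B$.
\item We have $\delta=0$ if and only if some signed sum of all the components of $B'$ lies in $4{\rm Pic}(Y')$.
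\item We have $\delta=1$ if a component of $B$ has a node that is a node of $B$, or if two components meet both in a node and in a $D_4$-point of $B$.
\end{itemize}
A \emph{labeling} of $B$ is a labeling of its components, of its singular points, and of the branches at its $D_{2m}$-points.

\begin{proposition}[{\cite[\S4.3]{Ma2}}]\label{label}
Let $G$ be the identity component of $\Aut(Y)$. Let $U$ be an irreducible, $G$-invariant, equisingular family of labeled curves as above, with $\dim U/G=20-r$. Then the period map $U/G\dashrightarrow\Mt_{r,a,\delta}$ is birational.
\end{proposition}

\section{The rationality of $\M_{2,2,0}$}\label{sec:220}

Let $C$ be the conic $x^2+y^2+z^2=0$, and let $H$ be the space of traceless symmetric $3\times3$ matrices. Then $V=H\otimes H$ is the space of sections of $-2K_{C\times C}$. Put $G^0=\SO_3\times\SO_3$ and $G=G^0\rtimes\Z/2$. The double cover construction gives
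\[
\Mt_{2,2,0}\sim\PP V/G^0,\qquad \M_{2,2,0}\sim\PP V/G.
\]

\begin{proposition}\label{220}
The quotients $\PP V/G$ and $\PP V/G^0$ are rational.
\end{proposition}

\begin{proof}
Let $\varphi\colon V\to\mathfrak{so}_3\otimes\mathfrak{so}_3={\rm Mat}_3$ be the quadratic covariant obtained from the symmetric bilinear map
\[
(P\otimes Q,\;P'\otimes Q')\mapsto\tfrac12[P,P']\otimes[Q,Q'].
\]
The group $G$ acts on ${\rm Mat}_3$ by left and right multiplication and by transposition. Call $M\in{\rm Mat}_3$ \emph{regular} if ${}^t\!MM$ has distinct nonzero eigenvalues. A regular matrix is $G^0$-equivalent over $\C$ to a diagonal one. The elements of $G$ that keep it diagonal form the group
\[
N=A\rtimes(\Sg_3\times\Z/2),
\]
where $A\simeq(\Z/2)^4$ consists of the pairs $(\epsilon,\eta)$ of diagonal matrices in $\SO_3$. Put $N^0=N\cap G^0$ and $X=\{f\in V:\varphi(f)\text{ is diagonal}\}$.

\emph{Step 1: the equations of $X$.} For cyclic $(i,j,k)$ put $s_i=E_{jk}+E_{kj}$ and $a_i=E_{jk}-E_{kj}$. Let $H_0\subset H$ be the diagonal part. For $d\in H_0$ we have $[d,s_i]=\alpha_i(d)a_i$ with $\alpha_i(d)=d_j-d_k$, and $[s_j,s_k]=-a_i$. Write
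\[
f=u+\sum_jb_j\otimes s_j+\sum_is_i\otimes c_i+\sum_{i,j}m_{ij}\,s_i\otimes s_j,
\qquad u\in H_0\otimes H_0,\quad b_j,c_i\in H_0.
\]
The numbers $u_{ij}=(\alpha_i\otimes\alpha_j)(u)$ form an arbitrary matrix with zero row and column sums. In the basis $a_i\otimes a_j$,
\begin{equation}\label{phi}
\varphi_{ij}=u_{ij}m_{ij}+{\rm cof}(m)_{ij}+(\text{terms of the forms }bc,\ bm,\ cm),
\end{equation}
where ${\rm cof}(m)$ is the cofactor matrix. Let $L\subset V$ be the $N$-invariant subspace with coordinates $u,m_{11},m_{22},m_{33}$. It has dimension $7$. By \eqref{phi}, the six equations $\varphi_{ij}=0$, $i\ne j$, are affine-linear on each coset of $L$.

\emph{Step 2: a smooth point.} Define $f_0$ by $b=c=0$, by $m_{12}=m_{23}=m_{31}=1$ with the other $m_{ij}$ zero, and by $(u_{ij})=I-m$. Then $\varphi(f_0)=0$. Vary only $u$ and the entries $m_{kk}$, $m_{ji}$, with $(i,j,k)$ cyclic. At $f_0$ we find
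\[
d\varphi_{ij}=du_{ij},\qquad d\varphi_{ji}=-dm_{kk},\qquad d\varphi_{kk}=dm_{kk}-dm_{ji}.
\]
The forms $u_{12},u_{23},u_{31}$ are independent. So $\varphi$ is a submersion at $f_0$, and the six off-diagonal equations have rank $6$ on $f_0+L$.

It follows that exactly one component $X_0$ of $X$ dominates $V/L$, that its general fiber is an affine line, and that it contains $f_0$. It also follows that $\varphi(X_0)$ contains regular matrices. By uniqueness $X_0$ is $N$-invariant.

\emph{Step 3: the slice.} Let $V^\circ$ and $X^\circ$ be the loci in $V$ and $X$ where $\varphi$ is regular. Then $V^\circ=G^0\times^{N^0}X^\circ$. As $V^\circ$ is irreducible, $N^0$ permutes the components of $X^\circ$ transitively. Hence $X^\circ\subset X_0$, and
\[
\PP V/G\sim\PP X_0/N,\qquad\PP V/G^0\sim\PP X_0/N^0.
\]
The fibers of $\PP X_0\dashrightarrow\PP(V/L)$ are lines in $\PP V$. Thus $\PP X_0$ is an $N$-tower of relative dimension $13$ over the space $\PP^5$ with coordinates $m_{ij}$, $i\ne j$. The group $\Sg_3\times\Z/2$ permutes these coordinates faithfully, and $(\epsilon,\eta)\in A$ multiplies $m_{ij}$ by $\epsilon_i\eta_j$. If these six signs agree, then $\epsilon$ and $\eta$ are scalar, hence trivial. So $N$ acts faithfully on $\PP^5$.

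\emph{Step 4: the finite quotient.} Let $Z'$ be the sum of two copies of $\langle s_1,s_2,s_3\rangle$, one for each factor of $G^0$. It is a faithful $N$-module of dimension $6$. The field $\Q(Z')^A$ is generated by the functions $yz/x,\ zx/y,\ xy/z$ on the two copies, which $\Sg_3\times\Z/2$ permutes. This permutation module has as a direct summand the reflection representation $\Q^3\oplus\Q$ of $\Sg_3\times\Z/2$. By Lemma \ref{noname}(1), $Z'/N$ and $Z'/N^0$ are rational. Now Lemma \ref{noname}(2) applies, since $6\le13$.
\end{proof}

\section{The cases with a flag}\label{sec:flag}

For each type in Table \ref{tab}, the indicated section of \cite{Ma2} identifies $\M_{r,a,\delta}$ birationally with a quotient $U/G$, by an algebraic construction. Here $G$ is the connected automorphism group of the ambient space. The table describes $U$ as a sequence of choices, starting from a \emph{flag}: a fiber $F$ of $\F_n$, a point $p$ of $\PP^1\times\PP^1$, a flag $p\in L$ in $\PP^2$, or a flag $p\in L\subset H$ in $\PP^3$.

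For the two starred types, $\M_{r,a,\delta}$ is instead the projectivization of a rank $2$ bundle over $U/G$. That bundle consists of anticanonical forms with prescribed vanishing, and is defined over $\Q$.

\begin{table}[ht]
\footnotesize
\begin{tabular}{p{3.5cm}|c|c|p{5.9cm}}
type & \cite{Ma2} & space & choices after the flag\\ \hline
$(3,1,1)$ & 6.1 & $\F_3$ & $C\in|L_{3,1}|$ through $F\cap\Sigma$\\
$(6,2,0)$ & 6.1 & $\F_3$ & $C\in|L_{3,0}|$\\
$(7,3,1)$, $(8,2,1)$, $(9,1,1)$, $(10,0,0)$ & 7.3 & $\F_2$ & $C\in|L_{3,1}|$ with $(C.F)_{F\cap\Sigma}=0,1,2,3$\\
$(8,4,1)$, $(9,3,1)$, $(10,2,1)$, $(11,1,1)$ & 8.2 & $\F_1$ & $C\in|L_{3,2}|$ with $(C.F)_{F\cap\Sigma}=0,1,2,3$\\
$(10,2,0)$ & 8.2 & $\F_1$ & $C\in|L_{3,2}|$ tangent to $\Sigma$ at $F\cap\Sigma$\\
$(11,7,1)$ & 11.3 & $\F_3$ & $D\in|L_{1,1}|$ through $F\cap\Sigma$; $C\in|L_{2,0}|$\\
$(12,6,1)$, $(13,5,1)$, $(14,4,0)$ & 11.4 & $\F_3$ & $D\in|L_{1,0}|$; $C\in|L_{2,0}|$ with $(C.F)_{F\cap D}=0,1,2$\\
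$(11,9,1)$ & 12.2 & $\F_2$ & $q\in F$; a fiber; $C\in|L_{3,0}|$ tangent to $F$ at $q$\\
$(11,3,1)$, $(12,2,1)$ & 9.5 & $(\PP^1)^2$ & a $(3,3)$-curve meeting the $(1,0)$-fiber at $p$ with multiplicity $2,3$\\
$(11,5,1)$ & 10.4 & $\PP^2$ & a quartic tangent to $L$ at $p$; a conic singular at $p$\\
$(12,4,1)$, $(13,3,1)$, $(14,2,0)$ & 10.5 & $\PP^2$ & a line through $p$; a quartic $C$ with $(C.L)_p=2,3,4$\\
$(14,4,1)$, $(15,3,1)$, $(16,2,1)$, $(17,1,1)$ & 11.5 & $\PP^2$ & a line $L'$; a quartic $C$ with cusp $(p,L)$ and $(C.L')_{L\cap L'}=0,1,2,3$\\
$(12,8,1)$ & 12.3 & $\PP^2$ & a quartic through $p$\\
$(13,7,1)^*$ & 12.4 & $\PP^2$ & $q\in L$; a quartic tangent to $L$ at $p$ and $q$\\
$(14,6,1)^*$ & 12.5 & $\PP^2$ & $q\in L$; a quartic singular at $p$ and tangent to $L$ at $q$\\
$(15,5,1)$ & 13.2 & $\PP^2$ & a conic through $p$; a cubic with flex $(p,L)$\\
$(16,4,1)$, $(17,3,1)$ & 13.3 & $\PP^2$ & lines $L'\ni p$ and $L''$; a cubic with flex $(p,L)$, through $L'\cap L''$ in the second case\\
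$(16,6,1)$ & 14.2 & $\PP^2$ & a cubic with cusp $(p,L)$; a conic\\
$(17,5,1)$ & 14.3 & $\PP^2$ & a cubic with cusp $(p,L)$; a point $q$; a conic singular at $q$\\
$(15,7,1)$ & 14.1 & $\PP^3$ & a plane $H'\supset L$; $q\in H'$; a cubic surface whose section by $H$ has cusp $(p,L)$ and whose section by $H'$ is singular at $q$
\end{tabular}
\medskip
\caption{Parameter spaces that are towers over a flag variety}\label{tab}
\end{table}

\begin{proposition}\label{flag}
For the thirty-five types in Table \ref{tab}, $\M_{r,a,\delta}$ is rational.
\end{proposition}

\begin{proof}
Each choice ranges over an open set of a linear space determined by the earlier choices. So $U$ is a tower over the variety of flags, for a cover of $G$ that linearizes the line bundles involved. Lemma \ref{miyata} applies.
\end{proof}

\section{The cases reduced to forms}\label{sec:forms}

We shall use that a general binary form of degree at least $5$, a general plane quartic and a general cubic surface have no projective automorphisms.

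\subsection{Quartic curves and cubic surfaces}

\begin{proposition}
The spaces $\M_{7,7,1}$, $\M_{8,8,1}$, $\M_{9,7,1}$ and $\M_{10,6,1}$ are rational.
\end{proposition}

\begin{proof}
By \cite[\S\S5.6, 5.7, 10.1, 10.2]{Ma2} they parametrize, up to projectivities and in this order:
\begin{itemize}
\item a cubic surface and a quadric;
\item a plane quartic $\Gamma$, a conic $Q$, and a member of the pencil $\langle\Gamma,2Q\rangle$;
\item a plane quartic and a conic;
\item a plane quartic, a point, and a conic singular at that point.
\end{itemize}
These are towers over $|\OO_{\PP^3}(3)|$ or $|\OO_{\PP^2}(4)|$, with $e=9,6,5,4$. Apply Lemma \ref{forms}(1).
\end{proof}

\subsection{Curves on Hirzebruch surfaces}
By \cite[\S\S5.1, 5.8, 6.1, 8.1, 9.4, 10.3, 11.2]{Ma2} we have $\M_{r,a,\delta}\sim U/\Aut(\F_n)$ in the following cases. The last two columns are used in the proof.
\[
\begin{array}{c|c|l|c|c}
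(r,a,\delta)&n&U&d&e\\ \hline
(2,2,1)&1&|L_{4,2}|&5&16\\
(5,3,1)&1&|L_{3,3}|&5&13\\
(2,0,0)&4&|L_{3,0}|&8&13\\
(4,2,1)&2&|L_{3,2}|&6&13\\
(10,4,0)&2&|L_{3,0}|\times|L_{0,2}|&6&7\\ \hline
(7,5,1)&1&|L_{3,2}|\times|L_{1,0}|&5&11\\
(9,9,1)&2&|L_{3,0}|\times|L_{1,0}|&6&8\\
(10,8,1)&2&|L_{2,2}|\times|L_{1,0}|&6&7\\
(10,6,0)&4&|L_{2,0}|\times|L_{1,0}|&8&5
\end{array}
\]

\begin{proposition}
These nine spaces are rational.
\end{proposition}

\begin{proof}
Write the sections of $L_{c,b}$ as $\sum_{i=0}^cf_iy^{c-i}$ with $f_i\in V_{b+in}$. The unipotent radical of $\Aut(\F_n)$ acts by $y\mapsto y+s$ with $s\in V_n$. The stabilizer of the section $y=0$ is a complement to it. It is $\GL_2$ for $n=1$ and $\PGL_2\times\Gm$ for even $n$. We first reduce to this stabilizer.

In the last four rows, we move the member of $|L_{1,0}|$ to $y=0$. In the first five rows, the substitution $y\mapsto y+s$ adds $csf_0$ to $f_1$. Let $(\ ,\ )_b$ be the $b$-th transvectant. The map
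\[
V_n\to V_n,\qquad s\mapsto(f_0,sf_0)_b
\]
is bijective for general $f_0$. This is clear for $b=0$. For $b=2$ and $f_0=XY$, it is proportional to $s\mapsto\partial_X\partial_Y(XYs)$. For $b=3$, $n=1$ and $f_0=X^3+Y^3$, it is proportional to $X\mapsto X$, $Y\mapsto-Y$. So a general orbit of the unipotent radical meets the locus $(f_0,f_1)_b=0$ exactly once, and we restrict to that locus.

In each row one of the coefficients $f_i$ is an unconstrained form of degree $d$, and the slice is a tower over $\PP V_d$. Apply Lemma \ref{forms}(1) for $n=1$, and Lemma \ref{forms}(2) for even $n$.
\end{proof}

\subsection{Three more cases}

\begin{proposition}
The spaces $\M_{6,4,0}$, $\M_{6,4,1}$ and $\M_{8,6,1}$ are rational.
\end{proposition}

\begin{proof}
The first parametrizes a plane quintic and a line \cite[\S7.1]{Ma2}. Fix the line. Restriction to it makes the space of quintics a tower over $\PP V_5$, and Lemma \ref{forms}(1) applies.

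The second is $(\PP(V_3\otimes V_4)\times\PP V_1)/(\PGL_2)^2$, where the first factor of the group acts on $V_3$ and $V_1$ \cite[\S7.2]{Ma2}. Fixing the point of $\PP V_1$, we get $\PP(V_3\otimes V_4)/(B\times\PGL_2)$ with $B\subset\GL_2$ a Borel subgroup. Expand a form along the $B$-invariant flag of $V_3$, and let $f_0,f_1\in V_4$ be its first two coefficients. This gives a tower over the variety $Z_0$ of flags $\langle f_0\rangle\subset\langle f_0,f_1\rangle$ in $V_4$, on which $B$ acts trivially. The Wronskian $Z_0\to\PP V_6$ is dominant, so $\PGL_2$ acts almost freely on $Z_0$. Lemma \ref{forms}(2) applies with $e=10$.

The third parametrizes curves of bidegrees $(3,3)$ and $(1,1)$ modulo $\Aut(\PP^1\times\PP^1)$ \cite[\S9.1]{Ma2}. Taking the second curve to be the diagonal, we get $\PP(V_6\oplus V_4\oplus V_2\oplus V_0)/(\PGL_2\times\Z/2)$. Apply Lemma \ref{forms}(2) with $Z_0=\PP V_6$ and $e=9$.
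\end{proof}

\section{The cases with a disconnected group}\label{sec:finite}

\subsection{Del Pezzo surfaces}
For $r=3,4,5$ we have $\M_{r,r,1}\sim|{-2K_Y}|/\Aut(Y)$, where $Y$ is the blow-up of $\PP^2$ at $r-1$ coordinate points or at the standard frame \cite[\S5]{Ma2}.

\begin{proposition}\label{dP}
The spaces $\M_{r,r,1}$ with $3\le r\le6$ are rational.
\end{proposition}

\begin{proof}
For $r=3$, the argument of \cite[\S5.2]{Ma2} works over $\Q$. We consider sextics with nodes at $[1,0,0]$ and $[0,1,0]$, and normalize their tangent cones to $y^2=z^2$ and $x^2=z^2$. What remains is a linear system modulo the group of signed permutations of $x,y$. This system has $z(x^2-z^2)(y^2-z^2)\langle x,y,z\rangle$ as a direct summand. So it is a tower over $\PP^2$, where the action is faithful and has rational quotient. Apply Lemma \ref{noname}(1).

For $r=4$, we have $\Aut(Y)=T\rtimes(\Sg_3\times\Sg_2)$ with $T=\Gm^2$. The weights of $T$ on $H^0(-2K_Y)$ are the $19$ lattice points of the doubled root hexagon. Set the coordinate of weight zero equal to $1$. Then project to the coordinates $t_1,\dots,t_6$ whose weights are the roots, in cyclic order. The $T$-invariant field of this $\mathbb{A}^6$ is generated by
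\[
u_i=t_it_{i+3}\ \ (i=1,2,3),\qquad v_1=t_1t_3t_5,\qquad v_2=t_2t_4t_6,
\]
with the relation $u_1u_2u_3=v_1v_2$. Put $s=\sum u_i$. The relation reads $s\prod(u_i/s)=\prod(v_j/s)$, so the field is generated by the $u_i/s$ and the $v_j/s$. Hence
\begin{equation}\label{hex}
\mathbb{A}^6/T\sim\PP^2\times\mathbb{A}^2,
\end{equation}
where $\Sg_3$ and $\Sg_2$ permute the coordinates of the two factors. So $\Aut(Y)$ acts almost freely on $\mathbb{A}^6$ with rational quotient, and Lemma \ref{noname}(1) applies.

For $r=5$, the group $\Aut(Y)=\Sg_5$ acts faithfully on $|{-2K_Y}|=\PP^{15}$. So $H^0(-2K_Y)$ has an irreducible quotient $W$ of dimension $4$, $5$ or $6$. The group acts faithfully on $\PP W$. Apply Lemma \ref{noname}(2) with $Z_0=\PP W$, $Z'=\Q^5$ and $e\ge10$.

For $r=6$, the space parametrizes a pencil $\ell$ of quadrics in $\PP^4$ together with a quadric modulo $\ell$ \cite[\S5.5]{Ma2}. Let $W_0$ and $W_1$ be the spaces of diagonal and of off-diagonal quadratic forms. Diagonalizing $\ell$ reduces us to the pairs
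\[
\ell\in{\rm Gr}(2,W_0),\qquad[q]\in\PP(W_0/\ell\oplus W_1),
\]
modulo the monomial group $N\subset\PGL_5$. This group acts almost freely on $\PP W_1$. Indeed, its torus does, and $\Sg_5$ acts faithfully on the torus invariants $q_{ij}q_{kl}/q_{ik}q_{jl}$. Scalar matrices act with weight $2$ on $\OO_{\PP W_1}(-1)$ and with weight $5$ on the determinant. Hence the trivial bundles with fibers $W_0$ and $\Q^5$ become $N$-linearized after a twist by a line bundle. Descent gives
\begin{gather*}
\M_{6,6,1}\sim\PP W_1/N\times{\rm Gr}(2,5)\times\PP^3,\\
\PP W_1/N\times\PP^4\sim(\PP W_1\times\PP^4)/N\sim\PP W_1/\Sg_5.
\end{gather*}
The last quotient is rational by Lemma \ref{noname}(1), because $W_1$ contains the permutation module $\Q^5$ as a direct summand.
\end{proof}

\subsection{Curves of genus four}

\begin{proposition}
The spaces $\M_{9,5,1}$ and $\M_{10,4,1}$ are rational.
\end{proposition}

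\begin{proof}
They parametrize a $(3,3)$-curve $C$ and a point $p$ modulo $\Aut(\PP^1\times\PP^1)$, with $p\notin C$ and $p\in C$ respectively \cite[\S\S9.2, 9.3]{Ma2}.

In the first case take $p=(\infty,\infty)$. Its stabilizer $({\rm Aff}_1)^2\rtimes\Z/2$ acts linearly on the polynomials of bidegree at most $(3,3)$. Restriction to the two fibers through $p$ gives a tower over the space of pairs of monic cubics. The group ${\rm Aff}_1$ acts almost freely on monic cubics, and the invariant $\alpha^3/\beta^2$ of $x^3+\alpha x+\beta$ generates the invariant field. So the action on pairs is almost free, with quotient ${\rm Sym}^2\PP^1=\PP^2$. Apply Lemma \ref{noname}(1).

In the second case there is a unique $(1,1)$-curve meeting $C$ at $p$ with multiplicity $3$, and it is smooth for general $(C,p)$. Take it to be the diagonal, and fix $p$ on it. The remaining group is the product of $\Z/2$ and a Borel subgroup of $\PGL_2$. It is trigonalizable, and the curves $C$ form a linear system. Apply Lemma \ref{miyata}.
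\end{proof}

\subsection{Plane sextics}

\begin{proposition}
The product $\M_{1,1,1}\times\PP^6$ is rational.
\end{proposition}

\begin{proof}
Let $N=T\rtimes\Sg_3\subset\PGL_3$ be the monomial group. The variety of maximal tori of a connected reductive group is rational over the ground field (Chevalley; see \cite{Vo}). Apply this to the form of $\PGL_3$ over the function field of $\M_{1,1,1}$. We get $\M_{1,1,1}\times\PP^6\sim|\OO_{\PP^2}(6)|/N$. Set the coefficient of $x^2y^2z^2$ equal to $1$, and project to the coefficients of $x^3y^2z$ and its permutations. These form the space $\mathbb{A}^6$ of \eqref{hex}. The Weyl group $\Sg_3$ acts faithfully on the factor $\PP^2$ there, so Lemma \ref{noname}(1) finishes the proof.
\end{proof}

\section{The rational covers}\label{sec:ratcov}

We prove the positive part of Theorem \ref{covers}. The type $(2,2,0)$ was treated in \S\ref{sec:220}. For $(2,0,0)$ and $(2,2,1)$ the group $\Or(D_{L_+})$ is trivial, so \S\ref{sec:forms} applies. In the other cases we exhibit a family as in Proposition \ref{label} that is a tower over a flag variety, and conclude by Lemma \ref{miyata}.

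\subsection{The case $g\ge2$}

Four kinds of type have evident towers. In each, the first choices include a flag.
\begin{itemize}
\item For $(r,r,1)$ with $3\le r\le9$, choose $r-1$ points of $\PP^2$ and a sextic singular at them.
\item For $(6,4,0)$, choose a line, five points on it, and a quintic through them.
\item For $(10,6,0)$, choose a section in $|L_{1,0}|$ on $\F_4$, eight points on it, and a curve in $|L_{2,0}|$ through them \cite[\S10.3]{Ma2}.
\item For $(10,8,0)$, choose eight points of $\PP^2$ and two cubics through them.
\end{itemize}

\begin{proposition}
For every remaining type with $g\ge2$, the cover $\Mt_{r,a,\delta}$ is rational.
\end{proposition}

\begin{proof}
In these cases $L_+\simeq U\oplus R$ for a nonzero root lattice $R$. For $(10,2,0)$, $(10,4,0)$ and $(14,4,0)$ take $R=D_8$, $D_4^2$ and $D_4\oplus D_8$. Otherwise take $R=R_0\oplus A_1^m$, where for $k=1,\dots,9$
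\[
R_0=0,\ D_4,\ D_6,\ E_7,\ E_8,\ E_8\oplus D_4,\ E_8\oplus D_6,\ E_8\oplus E_7,\ E_8^2.
\]
A very general $X$ then has a Jacobian elliptic fibration with reducible fibers of type $R$ and trivial Mordell--Weil group. The fiberwise inversion acts trivially on $L_+$, so it equals $\iota$. The Weierstrass model presents $X$ as a double cover of $\F_4$ branched along $\Sigma+C$. Here $C\in|L_{3,0}|$ is irreducible of geometric genus $g$, with singularities of type $R$. Let $\mathcal U$ be a component of the space of such labeled curves that dominates $\M_{r,a,\delta}$. The group $\Aut(\F_4)$ has dimension $9$ and acts with finite stabilizers, so $\dim\mathcal U\ge29-r$.

The labeling orders the centers of the blow-ups in the right resolution $Y'\to\F_4$. Each center is a point of $\F_4$, a free point of an exceptional curve, or the intersection of two exceptional curves. Let $Z$ be the space of all sequences of centers with the same pattern. It is defined over $\Q$, and it is a tower over $|L_{0,1}|$ via the fiber through the first center. Following the resolution of each singularity, one finds these contributions to $\dim Z$:
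\[
\begin{array}{c|cccccc}
&A_1&D_4&D_6&D_8&E_7&E_8\\ \hline
\text{rank}&1&4&6&8&7&8\\
\text{length}&1&2&2&2&1&0\\
\text{parameters}&2&5&6&7&5&4
\end{array}
\]
In each column the number of parameters is $(\text{rank}+3\cdot\text{length})/2$. Hence $\dim Z=(r-2+3a)/2$.

The strict transform $C'\subset Y'$ is smooth of genus $g\ge2$ with $C'^2=4g-4$. As $Y'$ is rational, $\dim|C'|=3g-3$. The fibers of $\mathcal U\to Z$ lie in these linear systems, and
\[
\dim Z+3g-3=29-r.
\]
Therefore $\mathcal U$ has dimension exactly $29-r$, dominates $Z$, and is dense in the bundle of linear systems $|C'|$ over $Z$. Thus $\mathcal U$ is a tower over $|L_{0,1}|$, defined over $\Q$, and Proposition \ref{label} applies to it.
\end{proof}

\subsection{The case $g\le1$}\label{ssec:low}

\begin{proposition}
If $g=1$ and $k\ge1$, or if $g=0$ and $k\ge3$, then $\Mt_{r,a,\delta}$ is rational.
\end{proposition}

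\begin{proof}
We use labeled plane sextics. In each family below, the type is read off from \S\ref{sec:K3}, and counting the choices gives $\dim U/G=20-r$.

(a) Let $B=C+D$, with $C$ a smooth cubic transverse to $D$. Let $D$ be a nodal cubic, a conic and a line, a triangle, or three concurrent lines. The types are $(11,9,1)$, $(12,8,1)$, $(13,7,1)$ and $(14,6,0)$. In the last case $\delta=0$ is seen by giving $C$ and the lines opposite signs, and alternating the signs along the exceptional curves.

Choose first the labeled curve $D$, starting from a singular point and a line through it. The line is a component of $D$, or, for the nodal cubic, the line to the first point of $C\cap D$. Each component of $D$ is a line or is parametrized by the lines through a labeled singular point. Choose eight of the nine points of $C\cap D$ on $D$. They determine the ninth, and $C$ moves in a pencil.

(b) Let $B=\{xyz=0\}+C$. Here $C$ is a general cubic in which the first $j$ of the monomials
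\begin{equation}\label{mon}
x^3,\quad y^3,\quad z^3,\quad x^2z,\quad y^2x,\quad z^2y
\end{equation}
are absent, with $1\le j\le6$. Each of the first three omissions merges three nodes of $B$ into a $D_4$-point. Each later one merges a $D_4$-point and a node into a $D_6$-point. The type is $(13+j,7-j,1)$.

Choose the triangle, then the points of $C$ on its sides away from the vertices, then $C$ in a linear system. The points can be chosen freely: since $x^3$ is absent, the restrictions of $C$ to the three sides can always be rescaled to agree at the vertices.

(c) Let $B$ be as in (b), with $0\le j\le6$ and with $C$ general among the nodal cubics of that form. The type is $(14+j,8-j,1)$. For $j=6$ the moduli space is a point. For $j\le5$, the labeled triangle is determined by $6-j$ free points of $C$, the others being obtained by chords and tangents. These free points are:
\begin{itemize}
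\item two points on each side, for $j=0$;
\item the $j$ vertices on $C$ and enough points to span the sides, for $j=1,2,3$;
\item the vertices $[1,0,0]$ and $[0,1,0]$, for $j=4$;
\item the vertex $[0,1,0]$, for $j=5$.
\end{itemize}
Choose the node of $C$, then the line joining it to the first free point, then $C$, and then the lines joining the node to the other free points.

(d) For $(18,4,0)$, choose two points and three lines through each. Giving the two triples opposite signs shows that $\delta=0$.

(e) For $(18,2,0)$, let $B=\{xyz=0\}+C$ with
\[
C:\ c_1x^2y+c_2xy^2+c_3xz^2+c_4yz^2+c_0xyz=0.
\]
This sextic has two $D_6$-points, a $D_4$-point and a node. Give $\{z=0\}$ the sign $-$ and the other components the sign $+$, and alternate along the exceptional curves. The signed sum has degree $4$, and meets every exceptional curve in $0$ or $\pm4$. So $\delta=0$. Dividing by the diagonal torus, we see that the function field of $\Mt_{18,2,0}$ is generated by $c_1c_4/c_0^2$ and $c_2c_3/c_0^2$.
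\end{proof}

The only types with $g\le1$ not covered are the five exceptions of Theorem \ref{covers}.

\subsection{Consequences for $r\ge18$}

\begin{proposition}\label{r18}
The space $\M_{r,a,\delta}$ is rational for the types $(18,0,0)$, $(18,2,0)$, $(18,2,1)$, $(19,1,1)$, $(19,3,1)$ and $(20,2,1)$.
\end{proposition}

\begin{proof}
For $r\ge19$, use L\"uroth's theorem and the rationality of the cover. For $(18,0,0)$ and $(18,2,1)$ the group $\Or(D_{L_+})$ is trivial. For $(18,2,0)$ it has order $2$. In (e) above, the exchange of $x$ and $y$ is a covering transformation, and it exchanges the two generators. So $\M_{18,2,0}\sim{\rm Sym}^2\mathbb{A}^1$.
\end{proof}

\section{Change of lattice}\label{sec:lattice}

The remaining ten types are related to other families by the device of Kond\=o \cite{Ko}, Dolgachev--Kond\=o \cite{DK} and Ma \cite[Appendix]{Ma2}. One replaces the Hodge structure $L_-$ by $L_-^\vee(2)$ if $\delta=0$. If $\delta=1$, one replaces it by the even part $\Lambda$ of $L_-^\vee(2)$, together with the class $x\in D_\Lambda$ that defines the odd overlattice. These operations are invertible, so they induce isomorphisms of modular varieties over $\C$. We show that they are defined over $\Q$.

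\begin{lemma}\label{descent}
Let $\M'$ be a $\Q$-variety parametrizing $K3$ surfaces $X'$, each with a primitive sublattice $\Lambda(X')\subset H^2(X',\Z)$ and possibly a class $x\in D_{\Lambda(X')}$. Suppose that $\Lambda(X')^\perp$ and $x$ are given by algebraic cycles, compatibly with $\Aut(\C)$, and that these Hodge-theoretic data determine a general point of $\M'$. Let $r\le18$, and let $\Phi\colon\M_{r,a,\delta}\dashrightarrow\M'$ be a birational map over $\C$ induced by one of the operations above. Then $\Phi$ is defined over $\Q$.
\end{lemma}

\begin{proof}
Let $E$ be an imaginary quadratic field. Suppose that $X$ has Picard number $20$, and that its transcendental space $T$ has complex multiplication by $E$. Let $\sigma\in\Aut(\C/E)$, and let $s$ be a finite id\`ele of $E$ corresponding to $\sigma|_{E^{ab}}$. Rizov's main theorem of complex multiplication (\cite{Ri}; see \cite[Theorem 4.2]{Va}) gives a Hodge isometry $\eta\colon T(X)_\Q\to T(X^\sigma)_\Q$ such that $\sigma$ acts on the adelic transcendental cohomology by $\eta\circ(s/\bar s)$. On algebraic classes $\sigma$ acts by an integral isometry. Hence $L_-(X^\sigma)$ is Hodge isometric to $\gamma L_-(X)$, where $\gamma$ is the adelic isometry equal to $s/\bar s$ on $T$ and to $1$ on $T^\perp$.

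The same holds for $X'=\Phi(X)$, for $\Lambda(X')$ and for $x$. It holds with the same $\gamma$, because the rational Hodge structures agree up to scaling. Taking duals, scaling and taking even parts all commute with $\gamma$. Therefore $\Phi(X^\sigma)=\Phi(X)^\sigma$, provided these points lie in the open sets where $\Phi$ is an isomorphism and the periods are injective.

If one positive plane in $L_-\otimes\Q$ gives the field $E$, then its orbit under $\SO(L_-\otimes\Q)$ gives a dense set of such points $X$. So $\Phi$ commutes with $\Aut(\C/E)$. Since $L_-$ has signature $(2,n)$ with $n\ge2$, at least two distinct fields $E$ occur. The two groups $\Aut(\C/E)$ generate $\Aut(\C)$.
\end{proof}

\begin{proposition}
For the ten types below, $\M_{r,a,\delta}$ is rational.
\end{proposition}

\begin{proof}
For $\delta=0$ we have $L_-=U^2\oplus E_8(2)$, $U\oplus U(2)\oplus E_8(2)$, $U(2)^2\oplus D_4$ or $U(2)^2$. Lemma \ref{descent} gives
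\begin{gather*}
\M_{10,8,0}\sim\M_{10,4,0},\qquad\M_{10,10,0}\sim\M_{10,2,0},\\
\M_{14,6,0}\sim\M_{14,2,0},\qquad\M_{18,4,0}\sim\M_{18,0,0}.
\end{gather*}
For $(12,10,1)$ and $(18,4,1)$, the lattice $\Lambda$ is $U^2\oplus D_6$ and $U\oplus U(2)$ respectively, and $x$ is the only class of norm $1$. So $\M_{12,10,1}\sim\M_{12,2,1}$ and $\M_{18,4,1}\sim\M_{18,2,0}$. All six targets are rational by the preceding sections.

For the last four types, the cited results identify $\M'$ with a quotient $U/G$. We describe $U$ as in Table \ref{tab}.
\begin{itemize}
\item $(11,11,1)$, \cite{DK}, on $\PP^2$: a point $q\in L$; a quintic with cusp $(p,L)$, tangent to $L$ at $q$.
\item $(13,9,1)$, \cite[\S A.2]{Ma2}, on $\PP^1\times\PP^1$: a point $q$ of the $(0,1)$-fiber through $p$; a $(3,3)$-curve tangent to that fiber at $q$ and meeting the $(1,0)$-fiber at $p$ with multiplicity $3$.
\item $(14,8,1)$, \cite[\S A.3]{Ma2}, on $\PP^2$: a point $q$; a quartic $C$ through $q$ with $(C.L)_p=4$.
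\item $(10,10,1)$, \cite[\S A.4]{Ma2}, on $\F_2$: a point $q$; a curve $C\in|L_{3,0}|$ through $q$.
\end{itemize}
In the first two cases the branch curve of $X'$ has a tacnode at $q$. The lattice $\Lambda(X')$ is the orthogonal complement, in the anti-invariant lattice, of the difference of the two $(-2)$-curves over $q$ that the involution exchanges. In the last two cases $X'$ has type $(14,2,0)$ and $(10,4,0)$, and $\Lambda(X')$ is its anti-invariant lattice. There $x$ is given by half the sum of the $(-2)$-curves over the two other nodes of the branch curve on $C\cap\overline{pq}$, respectively on $C$ and the fiber through $q$. So Lemma \ref{descent} applies in all four cases, and $U/G$ is rational by Lemma \ref{miyata}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The exceptional covers}\label{sec:exc}

In this section we work over $\C$.

\subsection{$\Mt_{10,10,1}$ and Halphen pencils}
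Let $E\subset\PP^2$ be a smooth cubic. Let $p_1,\dots,p_9\in E$ be general points such that $\tau=\OO_E(3)(-\sum p_i)$ has order $2$. The sextics singular at these points form a Halphen pencil of index $2$, whose general member is irreducible with nine nodes. These labeled sextics have $10$ moduli and type $(10,10,1)$. By Proposition \ref{label} they form a birational model of $\Mt_{10,10,1}$, which is therefore uniruled.

The nodes determine $E$. Sending a sextic to $({\rm Pic}^0E,\tau,p_1-p_9,\dots,p_8-p_9)$ gives a rational map to the Kuga variety
\[
\mathcal K=(\Gamma_0(2)\ltimes\Z^{16})\backslash(\mathbb H\times\C^8).
\]
It is dominant, because the eight differences can be prescribed, and $p_9$ is then found by dividing by $9$ on $E$. The group $\Gamma_0(2)$ has a nonzero cusp form $\phi$ of weight $10$: multiply $\eta(t)^8\eta(2t)^8$ by its Eisenstein series of weight $2$. The form $\phi(t)\,dt\wedge dz_1\wedge\dots\wedge dz_8$ is invariant and square integrable. Hence it extends to every smooth projective model of $\mathcal K$. This proves Theorem \ref{covers}(3).

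\subsection{Gritsenko's modular forms}
Let $M=U^2\oplus D_j$ with $5\le j\le8$. By \cite[\S4]{Gr}, the Jacobi lift $\Delta_M$ of $\eta^{24-3j}\vartheta(z_1)\cdots\vartheta(z_j)$ is a modular form of weight $12-j$ for $\Or^+(M)$. Its character has order $2$ and is trivial on $\Ot^+(M)$. Its divisor is the reduced sum of the hyperplanes $v^\perp$, where $v\in M$ satisfies $v^2=-4$ and $v/2\in M^\vee$.

We use toroidal compactifications \cite{AMRT}. Let $J\subset M\otimes\Q$ be an isotropic line or plane. Let $U(J)$ be the center of the unipotent radical of its stabilizer, written additively. Call $J$ \emph{split for $M$} if $J\cap M^\vee=J\cap M$. A boundary divisor over the cusp $J$, for an arithmetic group $\Gamma\subset\Or^+(M)$, corresponds to a primitive element $\rho\in U(J)\cap\Gamma$.

\begin{lemma}\label{vanish}
Suppose that $J$ is split for $M$, and that $\rho/l\in\Or(M)$ for an integer $l\ge1$. Then $\Delta_M$ vanishes to order at least $l$ along this boundary divisor.
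\end{lemma}

\begin{proof}
Since $J$ is split, $J\cap M$ lies in a direct summand $U$ or $U^2$ of $M$. The genus of $D_j$ has one class for $j\le8$, and so has that of $U\oplus D_j$. So $J$ is equivalent under $\Or^+(M)$ to the standard plane used for the lift, or to a line in it. The lift has no constant Fourier--Jacobi term, so $\Delta_M$ vanishes at the cusp $J$.

Write $M=\langle v,w\rangle\oplus M'$, with $v\in J$ and $\langle v,w\rangle\simeq U$. The elements of $U(J)$ are Eichler transvections sending $w$ to $w+\kappa-\frac12\kappa^2v$, with $\kappa\in M'\otimes\Q$. Such an element lies in $\Or(M)$ exactly when $\kappa\in M'$, and it then lies in $\Ot^+(M)$. Hence the Fourier exponents of $\Delta_M$ are integral on $\rho/l$. They are positive on it, because $\Delta_M$ vanishes at the cusp.
\end{proof}

\subsection{The types $(11,11,1)$, $(12,10,1)$ and $(13,9,1)$}
Here $L_-=I(2)$, where $I$ is odd unimodular of signature $(2,n)$ with $n=9,8,7$. The cover is $\Gamma(2)\backslash\Omega^+$, where $\Gamma(l)\subset\Or^+(I)$ is the principal congruence subgroup of level $l$.

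The even part $M$ of $I$ is $U^2\oplus D_{n-2}$. The form $\Delta=\Delta_M$ has weight $14-n$, and vanishes simply and exactly on the hyperplanes orthogonal to the $(-1)$-vectors of $I$. We have $-1\in\Gamma(2)$, and the reflection in a primitive $v\in I$ lies in $\Gamma(2)$ if and only if $v^2=-1$. So the divisor of $\Delta$ is the ramification divisor of $\Gamma(2)$. The discriminant form of $M$ has no nonzero isotropic element, so every $J$ is split.

The group $\Gamma(4)$ is neat. Choose a smooth projective toroidal compactification $X'$ of $\Gamma(4)\backslash\Omega^+$ on which $A=\Gamma(2)/\Gamma(4)$ acts. Since $A$ is an elementary abelian $2$-group, $X'/A$ has canonical singularities. Indeed, each stabilizer acts locally by diagonal signs. After dividing by its reflections, every nontrivial element has at least two eigenvalues $-1$, and the Reid--Tai criterion applies.

A transvection in $\Gamma(4)$ has $\kappa\in4I\subset2M$. By Lemma \ref{vanish}, $\Delta$ vanishes to order at least $2$ on every boundary divisor of $X'$. Let $m$ be even, and let $F$ be a modular form of weight $m(2n-14)$ for $\Gamma(2)$. Then $F\Delta^m(dZ)^m$ is an $A$-invariant $m$-canonical form on $X'$. It vanishes to order at least $m$ along the interior ramification divisor, and to order at least $2m-m$ along the boundary. All ramification indices of $X'\to X'/A$ along divisors are at most $2$. So the form descends to $X'/A$, and extends to a resolution.

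For $n=8,9$ the number of independent forms $F$ grows like $m^n$, so the cover is of general type. For $n=7$ we get $\kappa\ge0$. Conversely, as in \cite{Gr}, an $m$-canonical form for $n=7$ comes from a modular form of weight $7m$ that vanishes to order $m$ on the ramification divisor. Its quotient by $\Delta^m$ has weight $0$, and is constant by Koecher's principle. So $\kappa=0$.

\subsection{The type $(10,10,0)$}
Let $N=U\oplus U(2)\oplus E_8(2)$ and $\Gamma=\Ot^+(N)$. We have $-1\in\Gamma$, and the reflections in $\Gamma$ are those in the $(-2)$-vectors. There is a projective toroidal compactification of $\Gamma\backslash\Omega^+$ with canonical singularities and with no branch divisor in the boundary (\cite{GHS}, supplemented by \cite{Ma3} and \cite{Ma4}). As in the proof of \cite[Theorem 1.1]{GHS}, it then suffices to find a modular form of weight less than $10m$ that vanishes to order at least $m$ on the ramification divisor and on every boundary divisor.

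The lattice $M_0=N^\vee(2)$ is isometric to $U^2\oplus D_8$. The form $\Delta_{M_0}$ has weight $4$, and vanishes on the hyperplanes orthogonal to the $(-2)$-vectors of $N$. The group $D_N$ is the split quadratic space of dimension $10$ over $\F_2$. Each isotropic subgroup $H\subset D_N$ of order $16$ defines an overlattice $M_H\simeq U^2\oplus D_8$ of $N$, and $\Gamma\subset\Ot^+(M_H)$. Let $t$ be the number of such subgroups.

For a cusp $J$, consider the isotropic subgroup $A_J=(J\cap N^\vee)/(J\cap N)$ of $D_N$. If $|A_J|=2^{\dim J}$, then $J$ is split for $M_0$, because $M_0^\vee=\frac12N$. Otherwise $|A_J|\le2$. In that case $J$ is split for $M_H$ unless $A_J$ has a nonzero element lying in $H^\perp\setminus H$. There are $527$ nonzero isotropic elements in $D_N$, and they are permuted transitively by $\Or(D_N)$. For each $H$, exactly $32$ of them lie in $H^\perp\setminus H$. So such a $J$ is split for at least $m=495t/527$ of the lattices $M_H$.

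By Lemma \ref{vanish}, the form
\[
\Delta_{M_0}^{\,m}\prod_H\Delta_{M_H}
\]
vanishes to order at least $m$ on the ramification divisor and on every boundary divisor. Its weight is $4m(1+527/495)<10m$. Squaring it removes the character. Hence $\Mt_{10,10,0}$ is of general type, and Theorem \ref{covers} is proved.

\begin{thebibliography}{99}
\bibitem{Ac} J. Achter, \emph{Arithmetic occult period maps}, Algebr. Geom. 7 (2020).
\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{DK} I. Dolgachev, S. Kond\=o, \emph{The rationality of the moduli spaces of Coble surfaces and of nodal Enriques surfaces}, Izv. Math. 77 (2013); arXiv:1201.6093.
\bibitem{Gr} V. Gritsenko, \emph{Reflective modular forms in algebraic geometry}, arXiv:1005.3753.
\bibitem{GH} V. Gritsenko, K. Hulek, \emph{Moduli of polarized Enriques surfaces}, in: K3 surfaces and their moduli, Progr. Math. 315 (2016); arXiv:1502.02723.
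\bibitem{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007).
\bibitem{Ko} S. Kond\=o, \emph{The rationality of the moduli space of Enriques surfaces}, Compositio Math. 91 (1994).
\bibitem{Ma1} S. Ma, \emph{The unirationality of the moduli spaces of 2-elementary K3 surfaces}, with an appendix by K.-I. Yoshikawa, Proc. London Math. Soc. 105 (2012); arXiv:1011.1963.
\bibitem{Ma2} S. Ma, \emph{Rationality of the moduli spaces of 2-elementary K3 surfaces}, J. Algebraic Geom. 24 (2015); arXiv:1110.5110.
\bibitem{Ma3} S. Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018).
\bibitem{Ma4} S. Ma, \emph{Irregular cusps of orthogonal modular varieties}, arXiv:2101.02950.
\bibitem{Mi} T. Miyata, \emph{Invariants of certain groups I}, Nagoya Math. J. 41 (1971).
\bibitem{Ni} V. V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. 22 (1983).
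\bibitem{Ri} J. Rizov, \emph{Complex multiplication for K3 surfaces}, arXiv:math/0508018.
\bibitem{SB} N. I. Shepherd-Barron, \emph{The rationality of some moduli spaces of plane curves}, Compositio Math. 67 (1988).
\bibitem{Va} D. Valloni, \emph{Complex multiplication and Brauer groups of K3 surfaces}, Adv. Math. 385 (2021); arXiv:1804.08763.
\bibitem{Vo} V. E. Voskresenski\u\i, \emph{Algebraic groups and their birational invariants}, Transl. Math. Monogr. 179, Amer. Math. Soc., 1998.
\end{thebibliography}

\end{document}
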